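# A direct proof of weak mixing under $\mathscr M_\alpha$-shadowing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu, Wei and Zhang proved that $\mathscr M_\alpha$-shadowing implies weak mixing for $M$-systems when $0\le\alpha<1$, and for $E$-systems when $0<\alpha<1$. Their proof goes through the Huang–Ye theory of equicontinuous generic factors and weak scattering. We prove both statements by one short argument. Its only inputs are basic facts about minimal sets in the first case and Birkhoff's ergodic theorem in the second. We also give an explicit example showing that the second statement fails at $\alpha=0$.

## 1. Introduction

A *system* $(X,f)$ is a compact metric space $(X,d)$ with a continuous surjection $f\colon X\to X$. For $U,V\subseteq X$ put
$$N(U,V)=\{n\ge1: f^n(U)\cap V\ne\varnothing\}.$$
The system is *transitive* if $N(U,V)\neq\varnothing$ for all nonempty open $U,V$, and *weakly mixing* if $f\times f$ is transitive. A transitive system is an *$M$-system* if its minimal points are dense, and an *$E$-system* if it has an invariant probability measure of full support.

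The lower density of $S\subseteq\mathbb N_0=\{0,1,\dots\}$ is $\underline d(S)=\liminf_N |S\cap[0,N)|/N$. Upper density is defined with $\limsup$. A sequence $(\xi_n)_{n\ge0}$ is a *$\delta$-ergodic pseudo-orbit* if $\{n:d(f\xi_n,\xi_{n+1})\ge\delta\}$ has density zero. The system has *$\mathscr M_\alpha$-shadowing* if for every $\varepsilon>0$ there is $\delta>0$ such that every $\delta$-ergodic pseudo-orbit $(\xi_n)$ admits a point $z$ with
$$\underline d\,\{n: d(f^nz,\xi_n)<\varepsilon\}>\alpha .$$

**Theorem 1** (Wu–Wei–Zhang [13]). *Suppose that $(X,f)$ has $\mathscr M_\alpha$-shadowing and that one of the following holds:*

- **(M)** *$0\le\alpha<1$, and the minimal points are dense;*
- **(E)** *$0<\alpha<1$, and every nonempty open set has positive measure for some invariant Borel probability measure (that is, the measure center is $X$).*

*Then $(X,f)$ is weakly mixing.*

Transitivity is not assumed. The statement contains Theorem 3.1 ($M$-systems), Theorem 4.1 ($E$-systems) and Corollary 4.1 of [13].

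### Previous work

Weak mixing was known before [13] in the following cases:

- minimal systems with $\mathscr M_0$-shadowing (Ahmadi Dastjerdi and Hosseini [1]);
- systems with the stronger average shadowing property and either dense minimal points (Niu [7]) or a fully supported invariant measure (Kulczycki, Kwietniak and Oprocha [6]);
- case (M) with $\alpha\ge1/2$ (Wu, Oprocha and Chen [12, Corollary 7.5]).

Case (M) with $\alpha=0$ answers a question of Oprocha, Ahmadi Dastjerdi and Hosseini [8, Question 1], who had treated systems with dense periodic points.

The only proof of the full theorem that I know is that of [13]. It has three stages. It first establishes transitivity. It then excludes nontrivial equicontinuous generic factors, separately in the two cases, by studying the closure of the graph of a generic homomorphism. Finally it applies two theorems of Huang and Ye [5]: a transitive system without such factors is weakly scattering, and a weakly scattering $E$-system is weakly mixing.

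### What is new

The contribution is a proof that needs none of these three stages. We keep one device from [13]: shadow a sequence that alternates between the orbits of two points $x$ and $y$, and use uniform continuity to prolong each shadowing time to a window of fixed length.

The new step is to choose $x$ and $y$ together with a third point $w$, so that they visit prescribed open sets $U,V,W$ *simultaneously* along a large set $A$ of times. The shadowing orbit then passes from $U$ to $V$ between two times of $A$. Between the same two times, the orbit of $w$ passes from $W$ to $W$, with no shadowing required. Hence $N(U,V)$ meets $N(W,W)$, and weak mixing follows at once.

Section 2 contains the whole proof. It uses only the following textbook facts about a continuous map $T$ of a compact metric space.

- Every nonempty closed invariant set contains a minimal point. The return times of a minimal point to any of its neighbourhoods have bounded gaps.
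- (Birkhoff; see [11, Theorem 1.14].) If $\mu$ is an invariant probability measure and $C$ is a Borel set, then the density of $\{n:T^np\in C\}$ exists for $\mu$-almost every $p$, and its integral is $\mu(C)$.

Sections 3 and 4 are supplements that recover the remaining main conclusions of [13].

## 2. Proof of Theorem 1

The following lemma does not involve shadowing. In case (M) it is the familiar fact that density of minimal points passes to products (cf. [2]).

**Lemma 2.** *Assume (M) or (E), and let $U_1,U_2,U_3$ be nonempty open sets. There are $x_1,x_2,x_3\in X$ and $K\in\mathbb N_0$ such that the sets*
$$A=\{n\ge0: f^nx_r\in U_r\text{ for }r=1,2,3\},\qquad R=\{n\ge0: A\cap[n,n+K]\ne\varnothing\}$$
*satisfy $\underline d(R)\ge1-\alpha$.*

*Proof.* Let $T=f\times f\times f$.

(M) Choose minimal sets $M_r$ meeting $U_r$, and a $T$-minimal point $p=(p_1,p_2,p_3)\in M_1\times M_2\times M_3$. The orbit of $p_r$ is dense in $M_r$, so it contains a point $x_r=f^{a_r}p_r\in U_r$. Then $A$ is the set of return times of $p$ to its neighbourhood $\prod_r f^{-a_r}U_r$. Thus $A$ has bounded gaps, and $R=\mathbb N_0$ for large $K$.

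(E) Choose invariant probability measures $\mu_r$ with $\mu_r(U_r)>0$, and let $\mu=\mu_1\times\mu_2\times\mu_3$. The sets
$$C_K=\bigcup_{k=0}^K T^{-k}(U_1\times U_2\times U_3)$$
increase to a set $C$ of positive measure. Since $\alpha>0$, we can fix $K$ with $\mu(C_K)>(1-\alpha)\mu(C)$. By Birkhoff's theorem, the density of $\{n:T^np\in C_K\}$, as a function of $p$, has integral $\mu(C_K)$. It vanishes for $p\notin C$, because such an orbit never enters $U_1\times U_2\times U_3$. It therefore exceeds $1-\alpha$ at some point $p=(x_1,x_2,x_3)$. For this point, $\{n:T^np\in C_K\}=R$. ∎

*Proof of Theorem 1.* We claim that
$$N(U,V)\cap N(W,W)\ne\varnothing\quad\text{for all nonempty open }U,V,W. \tag{1}$$

Choose open balls $B(u,2\eta)\subseteq U$ and $B(v,2\eta)\subseteq V$. Apply Lemma 2 to $B(u,\eta)$, $B(v,\eta)$ and $W$. This gives points $x,y,w$, an integer $K$, and sets $A$ and $R$. By uniform continuity, there is $\varepsilon>0$ such that
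$$d(p,q)<\varepsilon\ \Longrightarrow\ d(f^kp,f^kq)<\eta\quad\text{for }0\le k\le K. \tag{2}$$

Let $J=\bigcup_{m\ge1}[(2m)!,(2m+1)!)$. Both $J$ and its complement have upper density $1$. Define
$$\xi_n=\begin{cases}f^nx,&n\in J,\\ f^ny,&n\notin J.\end{cases} \tag{3}$$
We have $f\xi_n=\xi_{n+1}$ unless $n+1$ is a factorial, so $\xi$ is a $\delta$-ergodic pseudo-orbit for every $\delta>0$. Hence there is $z\in X$ such that
$$\Lambda=\{n:d(f^nz,\xi_n)<\varepsilon\}\quad\text{satisfies}\quad\underline d(\Lambda)>\alpha. \tag{4}$$

Since $\underline d(\Lambda\cap R)\ge\underline d(\Lambda)+\underline d(R)-1>0$, the set $\Lambda\cap R$ has infinite intersection with every set of upper density $1$. So we can choose $s,t\in\Lambda\cap R$ with $s\in J$, $t\notin J$ and $t>s+K$. By the definition of $R$, there are
$$i\in A\cap[s,s+K],\qquad j\in A\cap[t,t+K].$$
Then $i<j$, and (2) gives $d(f^iz,f^ix)<\eta$ and $d(f^jz,f^jy)<\eta$. Because $i,j\in A$, it follows that
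$$f^iz\in U,\qquad f^jz\in V,\qquad f^iw\in W,\qquad f^jw\in W.$$
Thus $j-i\in N(U,V)\cap N(W,W)$, which proves (1).

We finish with a standard manipulation (cf. Petersen [9] and Banks [3]). Let $U_1,V_1,U_2,V_2$ be nonempty open sets. By (1) there is $b\in N(U_1,V_1)$. The open sets $W=U_1\cap f^{-b}V_1$ and $f^{-b}V_2$ are nonempty, so (1) gives
$$n\in N(U_2,f^{-b}V_2)\cap N(W,W).$$
Then $n+b\in N(U_2,V_2)\cap N(U_1,V_1)$. Hence $f\times f$ is transitive. ∎

## 3. The question of Oprocha, Ahmadi Dastjerdi and Hosseini

A *$\delta$-pseudo-orbit* satisfies $d(f\xi_n,\xi_{n+1})<\delta$ at every step. A finite one is a *$\delta$-chain*, and its length is its number of steps. A system is *chain mixing* if, for all $\delta>0$ and $p,q\in X$, there are $\delta$-chains from $p$ to $q$ of every sufficiently large length. The *$\mathscr F_{\underline d}$-shadowing property* is defined like $\mathscr M_0$-shadowing, except that only $\delta$-pseudo-orbits have to be shadowed.

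The next statement is the negative answer to [8, Question 1].

**Corollary 3** ([13, Corollary 3.1]). *A chain mixing system with dense minimal points and $\mathscr F_{\underline d}$-shadowing is weakly mixing.*

*Proof.* Shadowing was used above only to obtain (4), here with $\alpha=0$. Changing $\xi$ on a set of density zero does not change $\underline d(\Lambda)$. So it suffices to turn (3) into a $\delta$-pseudo-orbit by such a change, for any given $\delta>0$. This is a standard use of chain mixing (cf. [6, 8]).

A $\delta/2$-chain from $p$ to $q$ of length at least $2$ remains a $\delta$-chain when its ends are replaced by $p',q'$ with $d(fp,fp')<\delta/2$ and $d(q,q')<\delta/2$. By compactness of $X\times X$, there is therefore $L\ge2$ such that any two points are joined by $\delta$-chains of every length at least $L$.

Fix $m_0$ with $m_0!\ge L$. On $[0,m_0!]$, and on each interval $[m!-L,m!]$ with $m>m_0$, replace $\xi$ by a $\delta$-chain with the same ends. These intervals overlap at most in endpoints and contain all the jumps of $\xi$. Their union has density zero. ∎

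## 4. Case (E) fails at $\alpha=0$

The counterexample in [13] glues together two copies of a previously constructed mixing proximal subshift. We observe that the subshift associated with the odd squarefree numbers already serves. Subshifts of this kind, and the Mirsky measure used below, are well known from Sarnak [10] and El Abdalaoui, Lemańczyk and de la Rue [4]. The idea of shadowing by a fixed point is from [13]. We verify everything directly.

Let $\mathscr B=\{b_0,b_1,\dots\}=\{2,9,25,49,\dots\}$ consist of $2$ and the squares of the odd primes. Its elements are pairwise coprime, and $\sum_{b\in\mathscr B}1/b<\infty$. Put
$$X=\{x\in\{0,1\}^{\mathbb N_0}:\text{ for each }b\in\mathscr B,\ x\text{ vanishes on some residue class mod }b\},$$
with the metric $d(x,y)=2^{-\min\{n:\,x_n\ne y_n\}}$. This set is closed and invariant under the shift $\sigma$. The shift is onto, since prefixing a $0$ preserves $X$.

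**Proposition 4.** *$(X,\sigma)$ is an $E$-system with $\mathscr M_0$-shadowing that is not weakly mixing.*

*Proof.* **It is not weakly mixing.** In each $x\in X$, all the $1$s occupy positions of the same parity. For the nonempty open sets $U=\{x:x_0=1\}$ and $V=\{x:x_1=1\}$, the set $N(U,U)$ therefore consists of even numbers and $N(U,V)$ of odd numbers.

**It is an $E$-system.** Let $G=\prod_{b\in\mathscr B}\mathbb Z/b\mathbb Z$, with Haar measure. By the Chinese remainder theorem, the multiples of $(1,1,\dots)$ are dense in $G$, so rotation by this element is ergodic. Define a Borel map $\varphi\colon G\to X$ by
$$\varphi(g)_n=1\iff n+g_b\not\equiv0\pmod b\ \text{ for all }b\in\mathscr B.$$
It intertwines the rotation with $\sigma$, so the image $\nu$ of Haar measure is invariant and ergodic.

Fix $x\in X$ and $\ell\ge1$. To the positions $t<\ell$ with $x_t=0$, assign distinct moduli $b(t)\in\mathscr B$ larger than $\ell$, and require $g_{b(t)}\equiv-t$. For every other $b\in\mathscr B$, require $g_b\not\equiv-s$ for all $s<\ell$ with $x_s=1$. These requirements force $\varphi(g)$ to agree with $x$ on $[0,\ell)$.

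The requirements on different coordinates are independent. Each has positive probability because $x\in X$, and all but finitely many have probability at least $1-\ell/b$. Since $\sum1/b<\infty$, they hold simultaneously with positive probability. So $\nu$ has full support.

For nonempty open $V$, ergodicity now shows that $\bigcup_{n\ge1}\sigma^{-n}V$ has full measure and hence is dense. Thus $\sigma$ is transitive.

**It has $\mathscr M_0$-shadowing.** Given $\varepsilon>0$, choose $k\ge1$ with $2^{-k}<\varepsilon$. Put $P=b_0\cdots b_{k-1}$ and $\delta=2^{-(P+k)}$.

Every $x\in X$ has $k$ consecutive zeros starting at some position $j\in[0,P)$. Indeed, if $x$ vanishes on the class $c_t$ mod $b_t$, it suffices to solve $j+t\equiv c_t\pmod{b_t}$ for $0\le t<k$.

Let $\xi$ be a $\delta$-ergodic pseudo-orbit. For all $q$ outside a set of density zero, $d(\sigma\xi_n,\xi_{n+1})<\delta$ holds for every $n\in[qP,(q+1)P)$. For such $q$,
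$$(\xi_{qP+j})_t=(\xi_{qP})_{j+t}\qquad(0\le j<P,\ 0\le t<k).$$
So some $\xi_n$ with $n\in[qP,(q+1)P)$ begins with $k$ zeros. The fixed point $0^\infty$ is therefore within $\varepsilon$ of $\xi_n$ on a set of times of lower density at least $1/P$. ∎
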